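\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\HOM}{\mathcal{H}om}
\newcommand{\de}{\partial}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\At}{\operatorname{At}}
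\newcommand{\cs}{\operatorname{cs}}

\title{$L_{\infty}$ liftings of semiregularity maps via mapping cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D15, 17B70}
\keywords{curved DG-algebras, mapping cones, L-infinity maps, semiregularity}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bandiera, Lepri and Manetti on canonical $L_\infty$ liftings of semiregularity maps. The lifting is a symmetrised trace composed with a contraction of an acyclic complex, and the proof needs neither Chern--Simons forms nor convolution algebras.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of a known theorem, stated in Section~\ref{sec.pairs}. We begin with the origin of the problem and the relation of the argument to earlier work.

Severi \cite{Sev} and Kodaira--Spencer \cite{KS} introduced semiregularity as a condition under which a divisor has unobstructed embedded deformations. Bloch \cite{Blo} defined a semiregularity map for locally complete intersections of any codimension. Buchweitz and Flenner \cite{BF} then recovered Bloch's map from the maps
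\[ \tau_k\colon \Ext^2_X(\sF,\sF)\to H^{k+2}(X,\Omega^k_X),\qquad
\tau_k(x)=\frac{(-1)^k}{k!}\Tr(\At(\sF)^kx),\]
attached to a coherent sheaf $\sF$, with Atiyah class $\At(\sF)$, on a complex manifold $X$.

For $X$ projective, the papers \cite{Blo,BF} show that these maps vanish on a special class of obstructions. Arbitrary obstructions were treated in \cite{Man,IM} for certain subvarieties, and by Pridham \cite{Pri} in general, using derived deformation theory and Goodwillie's theorem. A more elementary route is to lift the semiregularity map to an $L_\infty$ morphism with abelian target. Lepri and Manetti \cite{LM} did this for $k=1$ by direct computation. Bandiera, Lepri and Manetti \cite{BLM} did it for every $k$ and every curved DG-pair $(A,I)$, and this is the theorem that we reprove. Its main geometric consequence is the following; see \cite{BLM2} for another one.

\begin{corollary}[see Corollary~\ref{cor.sheaves}]
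If $X$ is a complex projective manifold, then every obstruction to deforming a coherent sheaf $\sF$ on $X$ lies in the kernel of $\tau_k$, for all $k\ge 0$.
\end{corollary}

The proof in \cite{BLM} writes down the higher components of the lifting and shows that they satisfy the required equations. To do so it proves a transgression formula for curved algebras, puts a curved structure on a convolution algebra, studies commutators and ideals there, and checks that a section $A/I\to A$ satisfies the Maurer--Cartan equation modulo $I$.

None of these steps is needed here. We observe that the bar complex of $A/I$ is a subquotient of an \emph{acyclic} complex, namely the bar complex of the cone of $A$. On this larger complex the semiregularity map has an evident extension to a morphism of complexes, the symmetrised trace (Lemma~\ref{lem.trace}). Composing it with a suitable contraction (Lemma~\ref{lem.contraction}) gives the lifting. The first lemma comes down to the Leibniz rule, and the second is linear algebra which does not involve $k$ or the trace.

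The tools are classical. For a finite dimensional Lie algebra, the bar construction of the cone is dual to the Weil algebra, and our argument is modelled on Cartan's transgression of invariant polynomials \cite{Car}; see \cite{Qui} for the associative version and \cite{SSS} for Weil algebras as mapping cones. The use of invariant polynomials to produce cocycles from an extension of Lie or $L_\infty$ algebras appears in \cite{Lec,HO}, and the geometric series in Lemma~\ref{lem.contraction} is the one of homological perturbation theory \cite{Gug}. Our contribution is to apply these ideas to a cone which absorbs the curvature, with a single contraction adapted to $I$. The resulting morphism is the same as the one of \cite{BLM}. This is checked in Section~\ref{sec.comparison}, on which nothing else depends.

\bigskip
\section{Curved DG-pairs and the main theorem}
\label{sec.pairs}

We work over a field $\K$ of characteristic $0$, with the terminology and the sign conventions of \cite{BLM}. Associative algebras are unital, and their bracket is the graded commutator.

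\begin{definition}
A \emph{curved DG-algebra} is a graded associative algebra $A$ with a derivation $d$ of degree $1$ and an element $R\in A^2$ such that $dR=0$ and $d^2=[R,-]$. A \emph{curved DG-pair} $(A,I)$ consists of such an algebra and a graded subspace $I$ with $[A,I]\subset I$, $dI\subset I$ and $R\in I$.
\end{definition}

Fix a curved DG-pair $(A,I)$ and an integer $k\ge0$. Let $I^{(k+1)}$ be the span of the products of $k+1$ elements of $I$, and consider the projections
\[ \pi\colon A\to L=\frac{A}{I},\qquad\qquad \tr\colon A\to M=\frac{A}{[A,A]+I^{(k+1)}A}.\]
The derivation $d$ makes $L$ a DG-Lie algebra and $M$ a complex. We regard $M[2k]$ as an abelian DG-Lie algebra.

\begin{definition}
The \emph{semiregularity map} of the pair $(A,I)$ is
\[ \sigma^k_1\colon L\to M[2k],\qquad \sigma^k_1(\pi a)=\frac{1}{k!}\tr(R^ka).\]
\end{definition}

Let $(\mathfrak g,D)$ be a DG-Lie algebra. Its \emph{bar complex} is the augmentation ideal $B(\mathfrak g)=\bigoplus_{n\ge1}\mathfrak g[1]^{\odot n}$ of the graded symmetric algebra $S(\mathfrak g[1])$, with differential
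\[\begin{split}
Q(v_1\odot\cdots\odot v_n)={}&\sum_i\pm\, q_1(v_i)\odot v_1\odot\cdots\widehat{v_i}\cdots\odot v_n\\
&+\sum_{i<j}\pm\, q_2(v_i,v_j)\odot v_1\odot\cdots\widehat{v_i}\cdots\widehat{v_j}\cdots\odot v_n.
\end{split}\]
Here $q_1(v)=-Dv$ and $q_2(v,w)=(-1)^{|v|}[v,w]$, where $|v|$ is the degree in $\mathfrak g$, and $\pm$ is the Koszul sign in $S(\mathfrak g[1])$ for moving the chosen factors to the front. Since $M[2k]$ is abelian, an $L_\infty$ morphism $L\rightsquigarrow M[2k]$ is just a linear map
\begin{equation}\label{eq.linfty}
f\colon B(L)\to M\quad\text{of degree $2k+1$, such that}\quad fQ+df=0,
\end{equation}
see e.g. \cite{LMDT}. Its $n$th component $f_n$ is its restriction to $L[1]^{\odot n}$.

We shall prove \cite[Theorem 2.8]{BLM}, together with the bound on the number of components given in \cite[Corollary 4.10]{BLM}.

\begin{theorem}\label{thm.main}
Let $s\colon L\to A$ be a linear map of degree $0$ with $\pi s=\Id_L$. Then $s$ determines canonically an $L_\infty$ morphism
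\[ \sigma^k\colon \frac{A}{I}\rightsquigarrow \frac{A}{[A,A]+I^{(k+1)}A}[2k]\]
whose linear component is $\sigma^k_1$ and whose components $\sigma^k_n$ vanish for $n\ge 2k+2$.
\end{theorem}

If $\Tr\colon A\to C$ is a degree $0$ map to a complex which commutes with the differentials and kills $[A,A]$, composition with $M\to C/\Tr(I^{(k+1)}A)$ gives an $L_\infty$ lifting of $\frac1{k!}\Tr(R^k\,\cdot\,)$ as well. The application to deformation theory is standard, and short enough to recall.

\begin{corollary}\label{cor.obstructions}
The map $H^2(L)\to H^{2k+2}(M)$ induced by $\sigma^k_1$ vanishes on all obstructions to lifting Maurer--Cartan elements of $L$.
\end{corollary}

\begin{proof}
Let $(\Lambda,\mathfrak m)$ be a local Artin $\K$-algebra with residue field $\K$, and let $J\subset\mathfrak m$ be an ideal with $\mathfrak mJ=0$. Suppose that $x\in L^1\otimes\mathfrak m$ satisfies the Maurer--Cartan equation modulo $J$. The corresponding obstruction is the class of $u=dx+\frac12[x,x]\in L^2\otimes J$. For $w=\sum_{n\ge1}x^{\odot n}/n!\in B(L)\otimes\mathfrak m$ we have $Qw=-u-u\odot w=-u$. Hence $\sigma^k_1(u)=d\sigma^k(w)$ by \eqref{eq.linfty}.
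\end{proof}

\bigskip
\section{Cones and symmetrised traces}
\label{sec.cones}

Adjoin to $A$ a graded central element $\eps$ of degree $-1$, with $\eps^2=0$. The \emph{cone} of $A$ is the algebra $E=A\oplus\eps A$ with the derivation $D=d-\frac{\de}{\de\eps}+[\eps R,-]$, that is,
\[ D(a+\eps b)=da-b+\eps([R,a]-db).\]
The cone has no curvature: $D^2$ is a derivation which kills $\eps$, and for $a\in A$
\[ D^2a=d^2a-[R,a]+\eps([R,da]-d[R,a])=0.\]
So $E$ is a DG-Lie algebra. By the definition of a curved DG-pair, $P=A\oplus\eps I$ is a DG-Lie subalgebra, and $a+\eps b\mapsto\pi a$ is a surjective morphism of DG-Lie algebras $P\to L$. Writing $N$ for the kernel of $B(P)\to B(L)$, we get complexes
\begin{equation}\label{eq.subquotient}
N\subset B(P)\subset B(E),\qquad B(P)/N=B(L).
\end{equation}
The differential of $B(E)$ is given, for $a,a',b,b'\in A$, by
\begin{equation}\label{eq.q}
\begin{gathered}
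q_1(a)=-da+\eps[a,R],\qquad q_1(\eps b)=b+\eps\,db,\\
q_2(a,a')=(-1)^{|a|}[a,a'],\qquad q_2(a,\eps b)=\eps[a,b],\qquad q_2(\eps b,\eps b')=0.
\end{gathered}
\end{equation}

\begin{definition}
A monomial $a_1\odot\cdots\odot a_i\odot\eps b_1\odot\cdots\odot\eps b_j$, with all the $a$'s and $b$'s in $A$, has \emph{type} $(i,j)$ and \emph{weight} $i+2j$.
\end{definition}

The element $\eps b$ has degree $|b|-2$ in $E[1]$, so it obeys the same sign rule as $b$. We can therefore define a map $\phi\colon S(E[1])\to M$ of degree $2k+2$ by
\[ \phi(\eps b_1\odot\cdots\odot\eps b_{k+1})=\frac{1}{(k+1)!}\sum_{\nu\in S_{k+1}}\pm\tr(b_{\nu(1)}\cdots b_{\nu(k+1)}),\]
with Koszul signs, and by $\phi=0$ on every type other than $(0,k+1)$. The element $r=\eps R$ has degree $0$ in $E[1]$. Put $e^r=\sum_{n\ge0}r^{\odot n}/n!$ and
\[ c\colon B(E)\to M,\qquad c(w)=\phi(e^r\odot w).\]
Only finitely many terms of the series contribute.

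\begin{lemma}\label{lem.trace}
We have $cQ=dc$. The map $c$ vanishes on $B(P)$ and on monomials of weight greater than $2k+2$, and $c(\eps a)=\frac1{k!}\tr(R^ka)$ for every $a\in A$.
\end{lemma}

\begin{proof}
By definition, $c$ can be nonzero only on the types $(0,j)$ with $j\le k+1$, and these have weight at most $2k+2$. Its values on $B(P)$ are sums of traces of products of $k+1$ elements of $I$, hence zero. The formula for $c(\eps a)$ follows from $\tr(R^laR^{k-l})=\tr(R^ka)$.

We check $cQ=dc$ on monomials of type $(i,j)$. For $i\ge2$ both sides vanish, because $Q$ lowers $i$ by at most one. Let $\theta$ and $\theta_a$, for $a\in A$, be the derivations of the subalgebra $S((\eps A)[1])$ defined by $\theta(\eps b)=\eps\,db$ and $\theta_a(\eps b)=\eps[a,b]$. Since $d$ and $[a,-]$ are derivations of $A$, and $\tr$ kills commutators,
\[ \phi\theta=d\phi,\qquad \phi\theta_a=0.\]
Let $w$ have type $(0,j)$. Modulo monomials with $i>0$, the formulas \eqref{eq.q} give
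\[ Q(w)\equiv\theta(w),\qquad Q(a\odot w)\equiv\theta_a(r)\odot w+\theta_a(w).\]
As $\theta(r)=0$, the Leibniz rule now settles the cases $i=0$ and $i=1$:
\begin{align*}
cQ(w)&=\phi\theta(e^r\odot w)=dc(w),\\
cQ(a\odot w)&=\phi\theta_a(e^r\odot w)=0=dc(a\odot w).\qedhere
\end{align*}
\end{proof}

\bigskip
\section{Contractions and $L_\infty$ liftings of $\sigma^k_1$}
\label{sec.contraction}

We now show that $B(E)$ is acyclic. The section $s$ serves to single out a contraction which preserves $N$.

\begin{lemma}\label{lem.contraction}
The section $s$ determines a linear map $\Gamma\colon B(E)\to B(E)$ of degree $-1$ such that
\[ Q\Gamma+\Gamma Q=\Id,\qquad \Gamma(N)\subset N,\qquad \Gamma(a)=\eps a\quad\text{for }a\in A.\]
Moreover, $\Gamma$ raises the weight by at least one.
\end{lemma}

\begin{proof}
Let $\de$ be the derivation of $S(E[1])$ with $\de(a+\eps b)=b$. By \eqref{eq.q} we have $Q=\de+Q'$, where the terms of $Q'$ change the type by $(0,0)$, $(-1,1)$ or $(-1,0)$.

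We first contract $\de$. Write $E=E'\oplus E''$, with $E'=s(L)\oplus\eps s(L)$ and $E''=I\oplus\eps I$. Let $h'$ be the derivation of $S(E[1])$ which is $v\mapsto\eps v$ on $E'$ and zero on $E''$, and define $h''$ by exchanging $E'$ and $E''$. Let $B_{m,n}\subset B(E)$ be the span of the monomials with $m$ factors in $E'$ and $n$ factors in $E''$; it is preserved by $\de$, $h'$ and $h''$. The derivations $[\de,h']$ and $[\de,h'']$ act on generators as the projections onto $E'$ and $E''$, so they act on $B_{m,n}$ as multiplication by $m$ and by $n$. Define $h$ on $B_{m,n}$ by
\[ h=\frac{h''}{n}\quad\text{if }n>0,\qquad\qquad h=\frac{h'}{m}\quad\text{if }n=0.\]
Then $[\de,h]=\Id$, and $h$ changes the type by $(-1,1)$. The space $N$ is spanned by the monomials whose factors lie in $s(L)$ or in $E''$, with at least one in $E''$. Therefore $h(N)\subset N$.

Next, $[Q,h]=\Id+T$ with $T=[Q',h]$. The terms of $T$ change the type $(i,j)$ by $(-1,1)$, $(-2,2)$ or $(-2,1)$. Thus $T$ does not lower the weight, and it is locally nilpotent because it lowers $i$. Set
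\[ \Gamma=h(\Id+T)^{-1}=h-hT+hT^2-\cdots,\]
which raises the weight by at least one. The operator $T=[Q,h]-\Id$ preserves $N$ and commutes with $Q$. Hence $\Gamma(N)\subset N$ and
\[ Q\Gamma+\Gamma Q=[Q,h](\Id+T)^{-1}=\Id.\]
Finally, $h(v)=\eps v$ for every $v\in E[1]$. For $a\in A$ this gives $T(a)=\eps\,da-\eps\,da=0$, and so $\Gamma(a)=\eps a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The map $g=c\Gamma\colon B(E)\to M$ has degree $2k+1$. By the two lemmas,
\[ gQ+dg=c(\Gamma Q+Q\Gamma)=c,\qquad g(N)\subset c(N)=0.\]
Since $c$ vanishes on $B(P)$, the map induced by $g$ on $B(P)/N=B(L)$ satisfies \eqref{eq.linfty}. It is therefore an $L_\infty$ morphism $\sigma^k$, with components
\[ \sigma^k_n(x_1,\ldots,x_n)=c\,\Gamma(sx_1\odot\cdots\odot sx_n).\]
For $n=1$ this is $c(\eps\,sx_1)=\frac1{k!}\tr(R^k\,sx_1)$, the semiregularity map. In general $c$ is evaluated on terms of weight at least $n+1$, so $\sigma^k_n=0$ for $n\ge2k+2$.

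The only choice made is that of $s$. A morphism of curved DG-pairs which is compatible with the chosen sections commutes with $Q$, $h$ and $c$, and hence with $\sigma^k$.
\end{proof}

\begin{remark}
A change of section alters $\sigma^k$ by a coboundary in $\Hom^*_{\K}(B(L),M)$. Indeed, if $\Gamma_1,\Gamma_2$ come from two sections, then $u=c\Gamma_1\Gamma_2$ vanishes on $N$ and $du-uQ=c\Gamma_2-c\Gamma_1$.
\end{remark}

\bigskip
\section{Comparison with the Chern--Simons formula}
\label{sec.comparison}

The proof of Theorem~\ref{thm.main} is complete. The only purpose of this section is to identify $\sigma^k$ with the morphism of \cite{BLM}, so that the explicit formulas given there apply to it. For this we have to recall their construction \cite[Sections 3 and 4]{BLM}.

For a DG-Lie algebra $\mathfrak g$, the space $\Hom^*_{\K}(S(\mathfrak g[1]),A)$ is a curved DG-algebra under convolution, with derivation $\delta f=df-(-1)^{|f|}fQ$ and curvature $R$. Composition with $\tr$ kills its commutators. For elements $x,y$ of degree one, put $R_x=R+\delta x+x^2$ and
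\[ \cs(x,y)=\frac1{k!}\int_0^1\tr(R_{x+ty}^k\,y)\,dt.\]
The transgression formula states that $(k+1)!\,\delta\cs(x,y)=\tr(R_{x+y}^{k+1}-R_x^{k+1})$. The morphism of \cite{BLM} is $\cs(0,s)$, computed for $\mathfrak g=L$.

\begin{proposition}
The morphism $\sigma^k$ of Section~\ref{sec.contraction} equals $\cs(0,s)$.
\end{proposition}

\begin{proof}
Take $\mathfrak g=E$. Let $\alpha(a+\eps b)=a$ and $\beta(a+\eps b)=b$, both extended by zero to $E[1]^{\odot n}$ for $n\ne1$. By \eqref{eq.q} we have $R_\alpha=R+\beta$, and so $c=\tr(R_\alpha^{k+1})/(k+1)!$. Put
\[ \alpha'=s\pi\alpha,\qquad \alpha''=\alpha-\alpha',\qquad \gamma'=\cs(0,\alpha'),\qquad \gamma''=\cs(\alpha',\alpha'').\]
Since $\tr(R^{k+1})=0$, transgression shows that $\gamma=\gamma'+\gamma''$ satisfies $\gamma Q+d\gamma=c$.

The maps $h',h''$ are also coderivations, so precomposition with either of them obeys the Leibniz rule for convolution. Both kill $\alpha'$ and $\alpha''$, while
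\[ (\delta\alpha')h'=\alpha',\qquad(\delta\alpha')h''=0,\qquad(\delta\alpha'')h''=\alpha''.\]
For $F$ even and $y$ odd, cyclicity gives $\sum_{i+j=k-1}\tr(F^iyF^jy)=0$. It follows that $\gamma'h'=\gamma'h''=\gamma''h''=0$. In addition $\gamma''$ vanishes on $S(E'[1])$, because $\alpha''$ does. Therefore $\gamma h=0$, whence $\gamma\Gamma=0$ and
\[ \gamma=\gamma Q\Gamma=(c-d\gamma)\Gamma=c\Gamma.\]
Now evaluate on $sx_1\odot\cdots\odot sx_n$, where $\gamma''$ vanishes. On $S(P[1])$ the map $\alpha'$ is the pullback of $s$ along the morphism of DG-coalgebras $S(P[1])\to S(L[1])$, so $\gamma'$ is the pullback of $\cs(0,s)$. This proves the claim.
\end{proof}

\bigskip
\section{Connections and deformations of coherent sheaves}
\label{sec.sheaves}

The passage to geometry is the same as in \cite{LM,BLM}. Let $(\sE^*,\delta_{\sE})$ be a finite locally free resolution of a coherent sheaf $\sF$ on a complex manifold $X$. Choose on each $\sE^i$ a smooth connection $\nabla=\nabla^{1,0}+\debar$, and let
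\[ A=A^{*,*}_X(\HOM^*_{\Oh_X}(\sE^*,\sE^*)),\qquad I=A^{>0,*}_X(\HOM^*_{\Oh_X}(\sE^*,\sE^*)),\]
where $A_X^{p,q}$ stands for global smooth forms of type $(p,q)$. Put $d=[\nabla+\delta_{\sE},-]$ and $R=(\nabla+\delta_{\sE})^2$. Because $(\debar+\delta_{\sE})^2=0$, we have
\[ R=R_1+(\nabla^{1,0})^2\in I,\qquad R_1=[\nabla^{1,0},\debar+\delta_{\sE}],\]
and $(A,I)$ is a curved DG-pair. We use three standard facts.
\begin{enumerate}
\item The deformation functor of $\sF$ is the functor of Maurer--Cartan elements, modulo gauge equivalence, of $L=A/I=A_X^{0,*}(\HOM^*_{\Oh_X}(\sE^*,\sE^*))$, and $H^*(L)=\Ext^*_X(\sF,\sF)$ \cite{FIM}.
\item The cocycle $R_1$ represents $\At(\sF)$, up to a sign depending on conventions \cite[Section 2]{LM}.
\item The supertrace $\Tr\colon A\to A_X^{*,*}$ kills commutators and intertwines $d$ with the de Rham differential \cite[Section 2]{LM}.
\end{enumerate}
The inclusion of the subcomplex $A_X^{k,*}$ in $A_X^{*,*}/A_X^{>k,*}$ induces a map
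\[ j_k\colon H^{k+2}(X,\Omega^k_X)\to H^{2k+2}(A_X^{*,*}/A_X^{>k,*}).\]

\begin{corollary}\label{cor.sheaves}
Suppose that a coherent sheaf $\sF$ on a complex manifold $X$ has a locally free resolution. Then $j_k\tau_k$ vanishes on every obstruction to deforming $\sF$, for all $k\ge0$. If $X$ is projective, the same holds for $\tau_k$ and for every coherent sheaf.
\end{corollary}

\begin{proof}
By the syzygy theorem the resolution can be taken finite. By (3), the supertrace induces a morphism of complexes $M\to A_X^{*,*}/A_X^{>k,*}$. Its composition with $\sigma^k_1$ is $x\mapsto\frac1{k!}\Tr(R_1^kx)$, which by (2) induces $\pm j_k\tau_k$ on $H^2(L)$. The first assertion now follows from (1) and Corollary~\ref{cor.obstructions}. On a projective manifold locally free resolutions always exist, and $j_k$ is injective by the degeneration of the Hodge to de Rham spectral sequence.
\end{proof}

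\end{document}
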